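\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\QQ{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\FM{\hat{\mathcal{S}}}
\def\Hom{{\rm Hom}}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An optimal $M$-regularity criterion in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{\bf Introduction}

The aim of this paper is to determine, in terms of the ranks of the factors, when a tensor product of $M$-regular sheaves on an abelian variety must be globally generated, and more generally when it must separate jets of a given order.

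Let $X$ be an abelian variety over an algebraically closed field of any characteristic, and let $\mathbf{R}\FM$ be Mukai's Fourier functor. Following Pareschi and Popa \cite{pp1}, a coherent sheaf $\F$ on $X$ is \emph{$M$-regular} if the support of $R^i\FM(\F)$ has codimension greater than $i$ for all $i>0$. Their $M$-regularity criterion, \cite{pp1} Theorem 2.4, says that $\F\otimes L$ is globally generated when $\F$ and $L$ are $M$-regular sheaves on a subvariety of $X$ and $L$ is \emph{invertible}. The last hypothesis cannot simply be dropped: on an elliptic curve, the tensor square of a stable bundle of rank $2$ and degree $1$ is not globally generated. We show that it is the first case of a numerical condition which covers all ranks and any number of factors.

Define the \emph{fiber rank} of a coherent sheaf $\F$ to be the largest dimension of a fiber $\F(x)=\F/\I_x\F$. For a vector bundle on a subvariety this is the usual rank. We say that $\F$ is \emph{$p$-jet ample} if the map
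$$H^0(\F)\longrightarrow H^0(\F\otimes \OO_X/\I_{x_1}\cdots \I_{x_{p+1}})$$
is surjective for all points $x_1,\ldots ,x_{p+1}\in X$, not necessarily distinct. For $p=0$ this is global generation.

\begin{introtheorem}{\bf ($M$-regularity criterion in arbitrary rank)}
Let $\F_1,\ldots ,\F_k$ be nonzero $M$-regular sheaves on $X$, of fiber ranks $r_1,\ldots ,r_k$, and let $p\geq 0$. If
$$\frac{1}{r_1}+\cdots +\frac{1}{r_k}>p+1,$$
then $\F_1\otimes\cdots\otimes \F_k$ is $p$-jet ample. In particular it is globally generated as soon as $\sum 1/r_i>1$.

Conversely, if $r_1,\ldots ,r_k$ are positive integers with $\sum 1/r_i\leq p+1$, then in every dimension $g\geq 1$ there is an abelian variety carrying $M$-regular vector bundles of these ranks whose tensor product is not $p$-jet ample.
\end{introtheorem}

The criterion of Pareschi and Popa is the case $p=0$, $k=2$, $r_2=1$. For line bundles on $X$ one recovers the theorem of Bauer and Szemberg \cite{bs} that a product of $p+2$ ample line bundles is $p$-jet ample. In general no factor needs to have rank one. For instance, a product of three $M$-regular bundles of ranks $(2,3,5)$ is always globally generated, while this can fail for ranks $(2,3,6)$.

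Debarre \cite{debarre} proved that $M$-regular sheaves are ample. Taking all the factors equal, we obtain an effective statement in this direction, with a bound which depends only on the rank.

\begin{introcorollary}{\bf (Lefschetz theorem for $M$-regular sheaves)}
If $\F$ is $M$-regular of fiber rank $r$, then $\F^{\otimes m}$ and $S^m\F$ are globally generated for $m\geq r+1$, and $p$-jet ample for $m\geq (p+1)r+1$. These bounds are optimal for all $r$ and $p$.
\end{introcorollary}

The criterion of \cite{pp1} has been extended before in two other directions. Pareschi \cite{pareschi} weakens the hypothesis on $\F$ and bounds the base locus of $\F\otimes L$, with $L$ still invertible. Ito \cite{ito} replaces $L$ by a fraction of a polarization $\theta$. He shows that $\F$ is globally generated if the $\QQ$-twisted sheaf $\F\langle -t\theta\rangle$ is $M$-regular for some $t\geq \beta(\theta)$, where $\beta(\theta)\in (0,1]$ is the basepoint-freeness threshold of Jiang and Pareschi \cite{jp}.

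Our main result contains both Ito's criterion and the one above. It also replaces the rank by a smaller number. The \emph{defect} $d(\F)$ is the maximum, over $x\in X$, of the corank at $x$ of the evaluation map of a general twist of $\F$ by ${\rm Pic}^0(X)$. An $M$-regular sheaf of fiber rank $r\geq 1$ has $1+d(\F)\leq r$.

\begin{introtheorem}{\bf (Refined criterion)}
Let $\F_1,\ldots ,\F_k$ be $M$-regular sheaves on the polarized abelian variety $(X,\theta)$. Let $\F$ be a coherent sheaf such that $\F\langle -t\theta\rangle$ is $M$-regular for a rational number $t\geq 0$. If
$$\frac{t}{\beta(\theta)}+\sum_{i=1}^k\frac{1}{1+d(\F_i)}\geq p+1,$$
then $\F\otimes \F_1\otimes\cdots\otimes \F_k$ is $p$-jet ample. If the inequality is strict, it is enough to assume that $\F\langle -t\theta\rangle$ is a GV-sheaf.
\end{introtheorem}

The case $k=0$ is due to Ito. It is \cite{ito} Theorem 1.2(1) for $p=0$, and it follows by iterating \cite{ito} Proposition 3.1 for $p>0$; see also Caucci \cite{caucci2} for line bundles. The sheaves $\F_i$ enter the proof only through their continuous global generation, and there is a corresponding statement on arbitrary irregular varieties (Theorem \ref{irregular}).

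For vector bundles on an elliptic curve, the first theorem follows from the results of Atiyah \cite{atiyah}, because a positive slope in rank at most $r$ is at least $1/r$. In higher dimension we start with no such bound. We know only that each $\F_i$ is a quotient of a semihomogeneous bundle $G_i$ of some small positive slope, which we write as $v/r_i$. The main technical result, Theorem \ref{exchange}, divides the jets of $\F_i$ into a subsheaf and a quotient. The subsheaf is generated by sections vanishing at a given point, after a twist of slope about $(1-1/r_i)v$. The other factors can supply this twist, so the subsheaf is handled by induction on the order of the jets. On the quotient, $G_i$ can be exchanged for a bundle of strictly larger slope without creating new sections. Thus a counterexample for one value of $v$ gives a counterexample for a larger value, and once $v>\beta(\theta)$ there are none.

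Several ingredients are taken from earlier work. Continuous global generation, the multiplication theorem recalled below, and the combination of Serre duality with the Fourier functor in (\ref{duality}) come from \cite{pp1}, which builds on ideas of Mumford, Kempf and Lazarsfeld. Semihomogeneous bundles are due to Mukai \cite{mukai1}, and their use as fractional polarizations was developed by Alvarado and Pareschi \cite{ap}. The exterior power construction in Claim 3 of \S3 is Cramer's rule; it is used in \cite{ap} to bound $\beta(\theta)$ from below. What is new here is the exchange theorem and the induction based on it.

Section 2 contains the precise statement of the main result and the facts we need about semihomogeneous bundles. The exchange theorem is proved in Section 3 and the criterion in Section 4. Section 5 treats optimality and some applications.

\medskip
\noindent
\textbf{Background and notation.}
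Throughout, $X$ has dimension $g\geq 1$ and $\hat X$ is its dual. We write $P_\xi$ for the line bundle on $X$ given by $\xi\in \hat X$, and $P_y$ for the line bundle on $\hat X$ given by $y\in X$. A \emph{twist} of a bundle is its tensor product with such a line bundle. The functor $\mathbf{R}\FM:{\bf D}(X)\rightarrow {\bf D}(\hat X)$ is an equivalence, by \cite{mukai2} Theorem 2.2. A sheaf $\F$ satisfies I.T. with index $i$ if $H^j(\F\otimes P_\xi)=0$ for all $\xi$ and all $j\neq i$. In that case $\hat\F:=R^i\FM(\F)$ is locally free. We call $\F$ a \emph{GV-sheaf} if $\{\xi~|~H^i(\F\otimes P_\xi)\neq 0\}$ has codimension at least $i$ for all $i$. It is \emph{continuously globally generated} if
$$\bigoplus_{\xi\in U}H^0(\F\otimes P_\xi)\otimes P_\xi^\vee\longrightarrow \F$$
is surjective for every non-empty open set $U\subset \hat X$. We use two results of Pareschi and Popa.

\begin{itemize}
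\item[(A)] (\cite{pp1} Proposition 2.13.) $M$-regular sheaves are continuously globally generated.
\item[(B)] (\cite{pp1} Theorem 2.5.) If $E$ and $F$ are vector bundles satisfying I.T. with index $0$, then $H^0(E\otimes F)$ is spanned by the images of the spaces $H^0(E\otimes P_\xi)\otimes H^0(F\otimes P_\xi^\vee)$, for $\xi\in\hat X$.
\end{itemize}

Let $\theta$ be the class of an ample line bundle $\Theta$, and let $b_X$ denote multiplication by $b\geq 1$. Each of the conditions GV, $M$-regular, and I.T. with index $0$ holds for $\F$ if and only if it holds for $b_X^*\F$. For $t=a/b$, the $\QQ$-twisted sheaf $\F\langle t\theta\rangle$ is said to satisfy one of them if $b_X^*\F\otimes\Theta^{\otimes ab}$ does. We also use the following two facts from \cite{jp} Theorem 5.2 and \S8. For all of this in arbitrary characteristic, see \cite{caucci1} \S3 and \cite{ito} \S2.

\begin{itemize}
\item[(C)] If $\F\langle t\theta\rangle$ is GV, then $\F\langle t'\theta\rangle$ satisfies I.T. with index $0$ for all rational $t'>t$.
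\item[(D)] There is a real number $\beta=\beta(\theta)\in (0,1]$ such that, for any $x\in X$, the sheaf $\I_x\langle t\theta\rangle$ satisfies I.T. with index $0$ if and only if $t>\beta$.
\end{itemize}

\section{\bf Defects, slopes and continuous global generation}

\begin{definition}
Let $\F$ be a coherent sheaf on $X$. For $x\in X$, let $d(\F,x)$ be the dimension of the cokernel of
$$H^0(\F\otimes P_\xi)\longrightarrow (\F\otimes P_\xi)(x)$$
for general $\xi\in\hat X$, where the open set of general $\xi$ may depend on $x$. By generic base change, this is the generic rank of the cokernel of $\FM(\F)\rightarrow \widehat{\F(x)}$. The \emph{defect} of $\F$ is $d(\F):=\max_x d(\F,x)$.
\end{definition}

\begin{example}\label{defect_rank}
If $\F$ is continuously globally generated and $\F(x)\neq 0$, then the map above is nonzero for general $\xi$. So if $\F$ has fiber rank $r\geq 1$, then $1+d(\F)\leq r$. The difference can be arbitrarily large, since a direct sum of ample line bundles has defect $0$.
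\end{example}

Our main result is the following. By (A) it implies the refined criterion in the Introduction. By Example \ref{defect_rank}, case (a) with $\F=\OO_X$ and $t=0$ gives the criterion in terms of ranks.

\begin{theorem}\label{main}
Let $\F_1,\ldots ,\F_k$, with $k\geq 0$, be continuously globally generated sheaves on $(X,\theta)$, and set
$$w=\sum_{i=1}^k\frac{1}{1+d(\F_i)}.$$
Let $\F$ be a coherent sheaf, $t\geq 0$ a rational number and $p\geq 0$ an integer. Assume one of the following:
\begin{itemize}
\item[(a)] $\F\langle -t\theta\rangle$ is GV and $w+t/\beta>p+1$;
\item[(b)] $\F\langle -t\theta\rangle$ is $M$-regular and $w+t/\beta\geq p+1$.
\end{itemize}
Then $\F\otimes\F_1\otimes\cdots\otimes\F_k$ is $p$-jet ample.
\end{theorem}

The proof will be completed in \S4. In the rest of this section we set up the class of bundles by which the sheaves $\F_i$ will be replaced.

A vector bundle is \emph{homogeneous} if it is an iterated extension of algebraically trivial line bundles. The Fourier transform is an exact equivalence between sheaves of finite length on an abelian variety and homogeneous bundles on its dual (\cite{mukai2} Example 3.2). In particular, kernels and cokernels of maps between homogeneous bundles are homogeneous.

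Let $\hat\theta$ be the ample $\QQ$-class on $\hat X$ with $\varphi_\theta^*\hat\theta=\theta$, where $\varphi_\theta:X\rightarrow\hat X$ is the isogeny attached to $\theta$. Then $\varphi_{\hat\theta}=\varphi_\theta^{-1}$ in $\Hom(\hat X,X)\otimes\QQ$, so the roles of $(X,\theta)$ and $(\hat X,\hat\theta)$ are symmetric. The next definition and the two lemmas following it will be used on both.

\begin{definition}
A vector bundle $W$ on $X$ is a \emph{bundle of slope $t\in\QQ$} if, for some $b\geq 1$, the pull-back $b_X^*W$ is the tensor product of a homogeneous bundle and a line bundle of class $b^2t\theta$. The zero bundle has every slope.
\end{definition}

These are Mukai's semihomogeneous bundles \cite{mukai1} with $c_1/{\rm rk}=t\theta$, and \emph{we use the word slope only for such bundles}. By pulling back under a common $b_X$, one sees that the bundles of a given slope are closed under extensions, kernels and cokernels. Slopes add under tensor product, change sign under duality, and are multiplied by $b^2$ under $b_X^*$.

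For a line bundle $L$, the bundle $b_X^*b_{X*}L$ is an iterated extension of translates of $L$. Hence $b_{X*}\Theta^{\otimes ab}$ has slope $a/b$, and there are nonzero bundles of every slope.

Finally, if $\F\langle t\theta\rangle$ is $M$-regular, or satisfies I.T. with index $0$, then the same is true of $\F\otimes W$ for every $W$ of slope $t$. Indeed, these conditions can be tested after pull-back by $b_X$, and they are stable under twists and extensions.

The following lemma is standard (cf. \cite{ap} \S2). We include a proof valid in all characteristics.

\begin{lemma}\label{transform}
A bundle $W$ of slope $t\neq 0$ satisfies I.T. with index $0$ if $t>0$, and with index $g$ if $t<0$. Its transform $\hat W$ has slope $-1/t$. Every bundle of slope $-1/t$ on $\hat X$ arises in this way.
\end{lemma}
\begin{proof}
For a suitable $b$, the bundle $b_X^*W$ is an iterated extension of line bundles $L_j$ of class $b^2t\theta$. This gives the first assertion for $t>0$, and Serre duality gives it for $t<0$.

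By \cite{mukai2} Proposition 3.11, $\varphi_{L_j}^*\hat L_j$ is a direct sum of line bundles of class $-b^2t\theta$. Since some multiplication map of $\hat X$ factors through $\varphi_{L_j}$, the bundle $\hat L_j$ has slope $-1/(b^2t)$. Put $f=b_{\hat X}$. By \cite{mukai2} (3.4) we have $f_*\hat W\cong\widehat{b_X^*W}$, so $f_*\hat W$ also has slope $-1/(b^2t)$. As $f$ is affine, there is a canonical presentation
$$f^*(f_*\OO_{\hat X}\otimes f_*\hat W)\longrightarrow f^*f_*\hat W\longrightarrow \hat W\longrightarrow 0.$$
The bundle $f_*\OO_{\hat X}$ has slope $0$. So the first two terms have slope $-1/t$, and hence so does $\hat W$. The last assertion follows by symmetry and Mukai's inversion formula.
\end{proof}

Let $C$ be a bundle of negative slope, and let $\G$ be a coherent sheaf satisfying I.T. with index $0$. Since $\mathbf{R}\FM(C)=\hat C[-g]$, Serre duality and Mukai's equivalence give isomorphisms
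\begin{equation}\label{duality}
\Hom(C,\G)^\vee\cong {\rm Ext}^g(\G,C)\cong \Hom(\hat\G,\hat C),
\end{equation}
which are functorial in $\G$.

\begin{lemma}\label{generation}
Let $W$ be a nonzero vector bundle.
\newline
\noindent
(i) If $\F\otimes W^\vee$ satisfies I.T. with index $0$, then $\F$ is a quotient of a finite direct sum of twists of $W$. In particular, for $t'<t$, any bundle of slope $t$ is a quotient of a bundle of slope $t'$.
\newline
\noindent
(ii) If $Z$ is a vector bundle and $Z^\vee\otimes W$ satisfies I.T. with index $0$, then $Z$ is a subbundle of a finite direct sum of twists of $W$. This applies when $Z$ and $W$ have slopes $t'<t$ respectively.
\end{lemma}
\begin{proof}
By (A), the sheaf $\F\otimes W^\vee$ is a quotient of a finite direct sum of line bundles $P_\xi$. Tensoring with $W$ and composing with the surjection $\F\otimes W^\vee\otimes W\rightarrow \F$ gives (i). For (ii), apply (i) to $Z^\vee$ and $W^\vee$, and dualize.
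\end{proof}

\begin{definition}
A \emph{presentation} is a surjection $\pi:G\rightarrow\N$, where $G$ is a bundle of positive slope and $\N$ is a sheaf of finite length on $X$. Its \emph{defect} $d(\pi)$ is the maximum, over $x\in X$, of the generic rank of the cokernel of $\hat G\rightarrow\widehat{\N(x)}$.
\end{definition}

\begin{lemma}\label{presentation}
For any coherent sheaf $\F$ on $X$ there are a bundle $G$ of positive slope and a map $G\rightarrow\F$ such that $H^0(G\otimes P_\xi)\rightarrow H^0(\F\otimes P_\xi)$ is surjective for general $\xi$.

If $\F$ is continuously globally generated, then $G\rightarrow\F$ is surjective. In that case, for every ideal $\J$ of finite colength, $G\rightarrow\F/\J\F$ is a presentation of defect at most $d(\F)$.
\end{lemma}
\begin{proof}
The sheaf $\FM(\F)$ is a quotient of a direct sum of line bundles of class $-m\hat\theta$, for some $m>0$. By Lemma \ref{transform} this direct sum is $\hat G$, with $G$ of slope $1/m$. By Mukai's equivalence, the composition
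$$\hat G\longrightarrow R^0\FM(\F)\longrightarrow \mathbf{R}\FM(\F)$$
is the transform of a map $G\rightarrow\F$. The first assertion follows by generic base change. It says that for general $\xi$ every map $P_\xi^\vee\rightarrow\F$ factors through $G$, which gives the other two.
\end{proof}

\section{\bf The exchange theorem}

This section is devoted to the technical result on which the criterion rests.

\begin{theorem}\label{exchange}
Let $\pi:G\rightarrow\N$ be a presentation of defect at most $d$, and let $x\in X$. Let $s$ and $\gamma$ be positive rational numbers with $d\gamma<s$. Then there exist
\begin{itemize}
\item[(i)] a bundle $C$ of slope $-s$ and a map $\phi:C\rightarrow G$ such that $\N':=\pi\phi(C)$ is contained in $\I_x\N$,
\item[(ii)] a presentation $\pi':G'\rightarrow\N/\N'$ of defect at most $d$, with $G'$ of slope $\gamma$,
\end{itemize}
with the following property. For every bundle $B$ of slope at least $s$, the image of $H^0(B\otimes G')$ in $H^0(B\otimes\N/\N')$ is contained in the image of $H^0(B\otimes G)$.
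\end{theorem}

The point is that the condition on $\gamma$ does not involve the length of $\N$. To achieve this we need the following consequence of (B).

\begin{lemma}\label{factorization}
On $\hat X$, let $H$ be a homogeneous bundle and $R$ a nonzero bundle of slope $\rho$. Let $q$ be a rational number with $0<q<\rho$. Then there are a bundle $Q$ of slope $q$ and an embedding $j:H\rightarrow Q$ as a subbundle such that:
\newline
\noindent
(i) every map from $H$ to a twist of $R$ factors through $j$;
\newline
\noindent
(ii) $Q/j(H)$ embeds in a finite direct sum of twists of $R$.
\end{lemma}
\begin{proof}
Let $Q_0$ be a nonzero bundle of slope $q$, and fix $y\in X$. The trace $Q_0\otimes Q_0^\vee\rightarrow\OO_{\hat X}$ is surjective, and its kernel has slope $0$. Since $\rho>0$, the induced map
$$H^0(H^\vee\otimes Q_0\otimes Q_0^\vee\otimes R\otimes P_y)\longrightarrow H^0(H^\vee\otimes R\otimes P_y)$$
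is therefore surjective. Apply (B) to $H^\vee\otimes Q_0$ and $Q_0^\vee\otimes R\otimes P_y$, which have positive slopes. It follows that $\Hom(H,R\otimes P_y)$ is spanned by maps which factor through twists of $Q_0$. Choosing a basis of such maps, we obtain a map $j_y:H\rightarrow Q_y$, with $Q_y$ of slope $q$, for which
$$\Hom(Q_y,R\otimes P_z)\longrightarrow \Hom(H,R\otimes P_z)$$
is surjective when $z=y$.

Both $Q_y^\vee\otimes R$ and $H^\vee\otimes R$ satisfy I.T. with index $0$. So, as $z$ varies, the maps above are the fibers of a map of vector bundles on $X$, and they are surjective for $z$ in a neighborhood of $y$. Finitely many of these neighborhoods cover $X$. The direct sum $j:H\rightarrow Q$ of the corresponding maps $j_y$ satisfies (i).

By Lemma \ref{generation}(ii), $H$ is a subbundle of a direct sum of twists of $R$. This embedding factors through $j$, so $j$ is injective on all fibers and $Z:=Q/j(H)$ is locally free. The exact sequence
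$$0\longrightarrow Z^\vee\otimes R\longrightarrow Q^\vee\otimes R\longrightarrow H^\vee\otimes R\longrightarrow 0$$
and (i) show that $Z^\vee\otimes R$ satisfies I.T. with index $0$. Now (ii) follows from Lemma \ref{generation}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exchange}]
Consider all maps $\phi:C\rightarrow G$, with $C$ of slope $-s$, such that $\pi\phi(C)\subset\I_x\N$. Let $\N'$ be the sum of the subsheaves $\pi\phi(C)$. Since $\N$ has finite length and we can take direct sums, $\N'$ comes from a single such $\phi$. This gives (i).

We now replace $\N$ by $\N/\N'$, which does not increase the defect. Because $\N'\subset\I_x\N$, the new presentation has the following property:

\smallskip
\noindent
$(*)$ \emph{If $C$ has slope $-s$ and $\phi:C\rightarrow G$ satisfies $\pi\phi(C)\subset\I_x\N$, then $\pi\phi=0$.}
\smallskip

Put $\N_+=\I_x\N$ and $\N_0=\N(x)$, and let $\pi_0:G\rightarrow\N_0$ be the induced map. We have an exact sequence of homogeneous bundles
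$$0\longrightarrow\hat\N_+\longrightarrow\hat\N\longrightarrow\hat\N_0\longrightarrow 0,$$
in which $\hat\N_0$ is a direct sum of copies of $P_x$.

\medskip
\noindent
\emph{Claim 1.} {\it Let $Q$ be a bundle of slope $1/s$ on $\hat X$. Every map $j:\hat\N_+\rightarrow Q$ extends to a map $\tilde\jmath:\hat\N\rightarrow Q$ with $\tilde\jmath\,\hat\pi=0$.}

\smallskip
Write $Q=\hat C$, with $C$ of slope $-s$. By (\ref{duality}), $j$ is a linear form on the subspace $\Hom(C,\N_+)$ of $\Hom(C,\N)$. By $(*)$, this subspace meets the image of $\Hom(C,G)$ only in $0$. So the form extends to a form on $\Hom(C,\N)$ which vanishes on that image. By the functoriality of (\ref{duality}), the extension corresponds to a map $\tilde\jmath$ as required.

\medskip
Since $d\gamma<s$, we can choose a rational number $\rho$ with
$$\rho>1/s\qquad{\rm and}\qquad d\rho<1/\gamma.$$
Fix a nonzero bundle $R$ of slope $\rho$ on $\hat X$, and let $\mathfrak{R}$ be the class of finite direct sums of twists of $R$. Define
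$$\V=\bigcap_\psi \ker\psi\subset\hat\N,\qquad \V_0=\bigcap_{\psi_0}\ker\psi_0\subset\hat\N_0.$$
Here $\psi$ runs over the maps from $\hat\N$ to members of $\mathfrak R$ with $\psi\hat\pi=0$, and $\psi_0$ runs over the maps from $\hat\N_0$ to members of $\mathfrak R$ with $\psi_0\hat\pi_0=0$. The class $\mathfrak R$ is closed under direct sums and its members are torsion-free. So each of the two intersections is the kernel of a single map in the family, namely any one of maximal generic rank.

Clearly $\V$ contains the image of $\hat\pi$. Moreover, by Lemma \ref{generation}(ii) every bundle of slope less than $\rho$ embeds in a member of $\mathfrak R$. Hence:

\smallskip
\noindent
$(**)$ \emph{If $\psi$ is a map from $\hat\N$ to a bundle of slope less than $\rho$, and $\psi\hat\pi=0$, then $\psi(\V)=0$.}

\medskip
\noindent
\emph{Claim 2.} {\it The projection $\hat\N\rightarrow\hat\N_0$ induces an isomorphism $\V\cong\V_0$.}

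\smallskip
The projection maps $\V$ into $\V_0$ by definition. Take $j:\hat\N_+\rightarrow Q$ as in Lemma \ref{factorization}, with $q=1/s$, and extend it to $\tilde\jmath$ by Claim 1. By $(**)$ we have $\tilde\jmath(\V)=0$. Since $j$ is injective, this gives $\V\cap\hat\N_+=0$. So $\V\rightarrow\V_0$ is injective.

To prove surjectivity, let $v_0$ be a local section of $\V_0$, and lift it locally to a section $v$ of $\hat\N$. The composition
$$\hat\N\buildrel{\tilde\jmath}\over\longrightarrow Q\longrightarrow Q/j(\hat\N_+)$$
factors through $\hat\N_0$ and vanishes on the image of $\hat\pi$. Its target embeds in a member of $\mathfrak R$, by Lemma \ref{factorization}(ii). By the definition of $\V_0$, the composition therefore kills $v$. After subtracting from $v$ a local section of $\hat\N_+$, we may thus assume that $\tilde\jmath(v)=0$.

Now let $\psi:\hat\N\rightarrow R'$ be any map with $R'\in\mathfrak R$ and $\psi\hat\pi=0$. By Lemma \ref{factorization}(i), its restriction to $\hat\N_+$ equals $hj$ for some $h:Q\rightarrow R'$. The map $\psi-h\tilde\jmath$ factors through $\hat\N_0$ and vanishes on the image of $\hat\pi$, so it also kills $v$. Thus $\psi(v)=h\tilde\jmath(v)=0$. This shows that $v$ is a section of $\V$.

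\medskip
\noindent
\emph{Claim 3.} {\it There is a generically surjective map to $\V_0$ from a bundle of slope $-1/\gamma$.}

\smallskip
Write $\V_0=\ker f$, where $f:\hat\N_0\rightarrow R'$ satisfies $f\hat\pi_0=0$ and $R'\in\mathfrak R$. Let $e$ be the generic rank of $f$. Since $f$ factors through the cokernel of $\hat\pi_0$, we have $e\leq d$. Consider the contraction map
$$\kappa:D:=(R'^\vee)^{\otimes e}\otimes\wedge^{e+1}\hat\N_0\longrightarrow\hat\N_0,$$
$$\lambda_1\otimes\cdots\otimes\lambda_e\otimes\omega\longmapsto\iota_{\lambda_1f}\cdots\iota_{\lambda_ef}\,\omega.$$
Since $\wedge^{e+1}f=0$, we have $f\kappa=0$. So $\kappa$ takes values in $\V_0$.

At a point where $f$ has rank $e$, choose vectors $v_1,\ldots ,v_e$ and forms $\lambda_1,\ldots ,\lambda_e$ with $\lambda_if(v_l)=\delta_{il}$. For any $v$ in the kernel of $f$ at this point,
$$\kappa(\lambda_1\otimes\cdots\otimes\lambda_e\otimes v_1\wedge\cdots\wedge v_e\wedge v)=\pm v.$$
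Hence $\kappa:D\rightarrow\V_0$ is generically surjective. Finally, $D$ has slope $-e\rho>-1/\gamma$. By Lemma \ref{generation}(i) it is a quotient of a bundle of slope $-1/\gamma$, which proves the claim.

\medskip
By Lemma \ref{transform}, the bundle in Claim 3 is $\widehat{G'}$ for some $G'$ of slope $\gamma$. By Mukai's equivalence, the composition
$$\widehat{G'}\longrightarrow\V_0\cong\V\subset\hat\N$$
is the transform $\widehat{\pi'}$ of a map $\pi':G'\rightarrow\N$. At the generic point of $\hat X$ the image of $\widehat{\pi'}$ equals $\V$, so there it contains the image of $\hat\pi$.

Let $\mathcal K$ be the cokernel of $\pi'$. The map of vector bundles $\hat G\rightarrow\hat\N\rightarrow\hat{\mathcal K}$ is then generically zero, hence zero. So the surjection $G\rightarrow\mathcal K$ is zero, and $\pi'$ is surjective. The same inclusion of images gives $d(\pi')\leq d(\pi)\leq d$. This proves (ii).

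Finally, let $B$ have slope $\sigma\geq s$. Consider a linear form on $H^0(B\otimes\N)=\Hom(B^\vee,\N)$ which vanishes on the image of $H^0(B\otimes G)$. By (\ref{duality}) it corresponds to a map $\psi:\hat\N\rightarrow\widehat{B^\vee}$ with $\psi\hat\pi=0$. The target has slope $1/\sigma\leq 1/s<\rho$, so $\psi(\V)=0$ by $(**)$. Therefore $\psi\widehat{\pi'}=0$, which means that the form vanishes on the image of $H^0(B\otimes G')$. This proves the required inclusion.
\end{proof}

\section{\bf Separation of jets by tensor products}

In this section $x_1,\ldots ,x_n$ are points of $X$, not necessarily distinct. We put
$$\J=\I_{x_1}\cdots\I_{x_n}\qquad{\rm and}\qquad\J'=\I_{x_1}\cdots\I_{x_{n-1}},$$
an empty product being $\OO_X$. We begin with the case of a single bundle of large slope, which is a form of the results of \cite{ito} and \cite{caucci2} mentioned in the Introduction.

\begin{lemma}\label{large}
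If $W$ has slope $\sigma>n\beta$, then $H^0(W)\rightarrow H^0(W\otimes\OO_X/\J)$ is surjective.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose a rational number $s>\beta$ with $\sigma-s>(n-1)\beta$. By (D) and Lemma \ref{generation}(i), there is a surjection $C\rightarrow\I_{x_n}$ with $C$ of slope $-s$. It induces a surjection $C\otimes\OO_X/\J'\rightarrow\I_{x_n}/\J$. By the inductive hypothesis for $W\otimes C$, the image of $H^0(W)$ contains $H^0(W\otimes\I_{x_n}/\J)$. This image also maps onto $W(x_n)$, because $H^1(W\otimes\I_{x_n})=0$ by (D).
\end{proof}

Theorem \ref{main} will follow from the next statement. For the induction it is essential that the slope of $B$ is allowed to be negative.

\begin{proposition}\label{induction}
Let $r_1,\ldots ,r_k$, with $k\geq 0$, be positive integers, and set $w=\sum 1/r_i$. Let $\tau$, $u$, $c$ be rational numbers with $0<u\leq c$ and $c>\beta$, and assume that the affine function
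$$\ell(z)=\tau+(w-n)z$$
is positive on $[u,c]$. Let $B$ be a bundle of slope $\tau$. For each $i$, let $\pi_i:G_i\rightarrow\N_i$ be a presentation of defect at most $r_i-1$, with $G_i$ of slope at least $u/r_i$. Then the map
\begin{equation}\label{evaluation}
H^0(B\otimes G_1\otimes\cdots\otimes G_k)\longrightarrow H^0(B\otimes\N_1\otimes\cdots\otimes\N_k\otimes\OO_X/\J)
\end{equation}
is surjective.
\end{proposition}
\begin{proof}
We use induction on $n$, for all choices of the other data. For $n=0$ the target is zero. Let $n\geq 1$, and fix a rational number $\eta>0$ such that $\ell>2\eta$ on $[u,c]$.

We keep $B$, $\J$ and the $r_i$ fixed, and let the presentations vary. For a rational number $v\in[u,c]$, call a collection of presentations $\pi_i:G_i\rightarrow\N_i$ \emph{bad of level $v$} if each $\pi_i$ has defect at most $r_i-1$, each $G_i$ has slope at least $v/r_i$, and (\ref{evaluation}) is not surjective. We must show that there is no bad collection of level $u$.

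There is none of level $c$. Indeed, in that case $B\otimes G_1\otimes\cdots\otimes G_k$ has slope at least $\tau+wc>nc>n\beta$, and Lemma \ref{large} applies. So it is enough to show that a bad collection of level $v$ gives one of level
$$v'=\min(v+\eta,c).$$
We do this one factor at a time. Given a bad collection of level $v$ and an index $i$, we will replace $\pi_i$ by a presentation whose source has slope $v'/r_i$, leaving the other presentations unchanged, so that the collection remains bad of level $v$.

Set
$$\gamma=\frac{v'}{r_i},\qquad s=\Bigl(1-\frac1{r_i}\Bigr)v'+\eta.$$
Then $(r_i-1)\gamma<s$. Apply Theorem \ref{exchange} to $\pi_i$ at the point $x_n$, with $d=r_i-1$. We obtain a map $\phi:C\rightarrow G_i$, the subsheaf $\N_i'=\pi_i\phi(C)\subset\I_{x_n}\N_i$, and a presentation $\pi_i':G_i'\rightarrow\N_i/\N_i'$.

Consider the affine function
$$\ell'(z)=\tau-s+\Bigl(w-\frac1{r_i}-(n-1)\Bigr)z.$$
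For $z\in[v,c]$ we have
\begin{equation}\label{positivity}
\ell'(z)=\ell(z)+\Bigl(1-\frac1{r_i}\Bigr)(z-v')-\eta\geq\ell(z)-2\eta>0.
\end{equation}
Put
$$B_i=B\otimes\bigotimes_{j\neq i}G_j,\qquad \T=B\otimes\N_1\otimes\cdots\otimes\N_k\otimes\OO_X/\J,$$
and let $\T'\subset\T$ be the image of $B\otimes\N_i'\otimes\bigotimes_{j\neq i}\N_j$.

\medskip
\noindent
\emph{Claim.} {\it The image of (\ref{evaluation}) contains $H^0(\T')$.}

\smallskip
Since $\T'\subset\I_{x_n}\T$, we have $\J'\T'=0$. So $\pi_i\phi$ induces a surjection of sheaves of finite length
$$B\otimes C\otimes\bigotimes_{j\neq i}\N_j\otimes\OO_X/\J'\longrightarrow\T'.$$
By (\ref{positivity}), the inductive hypothesis applies to the points $x_1,\ldots ,x_{n-1}$, the bundle $B\otimes C$ of slope $\tau-s$, the presentations $\pi_j$ with $j\neq i$, and the interval $[v,c]$. Hence $H^0(B_i\otimes C)$ maps onto $H^0(\T')$. This map factors through (\ref{evaluation}) by means of $\phi$, which proves the claim.

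\medskip
Since (\ref{evaluation}) is not surjective, it follows that the composition
$$H^0(B_i\otimes G_i)\longrightarrow H^0(B_i\otimes\N_i/\N_i')\longrightarrow H^0(\T/\T')$$
is not surjective. The slope of $B_i$ is at least
$$\tau+\Bigl(w-\frac1{r_i}\Bigr)v=s+\ell'(v)+(n-1)v>s.$$
By the last assertion of Theorem \ref{exchange}, the map $H^0(B_i\otimes G_i')\rightarrow H^0(\T/\T')$ is then not surjective either. But this is the map (\ref{evaluation}) for the collection in which $\pi_i$ is replaced by $\pi_i'$. So the new collection is bad, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=p+1$ and $r_i=1+d(\F_i)$, and fix the points $x_1,\ldots ,x_n$. By Lemma \ref{presentation} there are surjections $G_i\rightarrow\F_i$ inducing presentations $G_i\rightarrow\N_i:=\F_i/\J\F_i$ of defect at most $r_i-1$. Choose a rational number $u\in(0,\beta)$ such that each $G_i$ has slope at least $u/r_i$.

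Consider the affine function $\lambda(z)=t+(w-n)z$. It is nonnegative at $0$ and at $\beta$, hence on $[u,\beta]$. In case (a) it is positive at $\beta$, hence on $[u,\beta]$. In both cases we now construct a surjection $B\rightarrow\F$, with $B$ of slope $\tau$, such that $\ell(z)=\tau+(w-n)z$ is positive on $[u,\beta]$.

In case (a), take a rational number $\tau<t$ close enough to $t$, and a nonzero bundle $W$ of slope $\tau$. By (C), the sheaf $\F\otimes W^\vee$ satisfies I.T. with index $0$. So $B$ exists by Lemma \ref{generation}(i).

In case (b), take a nonzero bundle $W$ of slope $t$. Then $\F\otimes W^\vee$ is $M$-regular. By (A) and Lemma \ref{presentation}, it is a quotient of a bundle $G_0$ of positive slope. So $\F$ is a quotient of $B=G_0\otimes W$, which has slope $\tau>t$.

By continuity, $\ell$ is positive on $[u,c]$ for some rational $c>\beta$. Proposition \ref{induction} shows that (\ref{evaluation}) is surjective. Composing with $B\rightarrow\F$, we get a surjection
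$$H^0(B\otimes G_1\otimes\cdots\otimes G_k)\longrightarrow H^0(\F\otimes\F_1\otimes\cdots\otimes\F_k\otimes\OO_X/\J).$$
It factors through $H^0(\F\otimes\F_1\otimes\cdots\otimes\F_k)$, and the theorem follows.
\end{proof}

\section{\bf Optimality and applications}

\noindent
\textbf{Optimality.} The following example proves the converse in the first theorem of the Introduction.

\begin{example}\label{sharp}
Let $\Gamma$ be an elliptic curve with its polarization of degree $1$, and put $n=p+1$. We claim that a nonzero bundle $E$ on $\Gamma$ of slope $\sigma$, with $0<\sigma\leq n$, is never $p$-jet ample.

Indeed, $E'=E(-x_1-\cdots -x_n)$ has $\chi(E')\leq 0$. If $H^1(E'\otimes P_\xi)$ vanished for all $\xi$, then so would $H^0(E'\otimes P_\xi)$, and the transform of $E'$ would be zero, which is impossible. So after moving $x_n$ we may assume that $H^1(E')\neq 0$. Since $H^1(E)=0$, the map $H^0(E)\rightarrow H^0(E/E')$ is not surjective.

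Now let $r_1,\ldots ,r_k$, with $k\geq 1$, satisfy $\sum 1/r_i\leq p+1$. Let $E_i$ be the transform of a line bundle of degree $-r_i$ on $\hat\Gamma$. It has rank $r_i$ and slope $1/r_i$, so $E_1\otimes\cdots\otimes E_k$ is not $p$-jet ample. For any $g\geq 1$, take $X=\Gamma\times X'$ with $X'$ an abelian variety of dimension $g-1$, and let $L$ be an ample line bundle on $X'$. The bundles $E_i\boxtimes L$ have ranks $r_i$ and satisfy I.T. with index $0$. Their tensor product is not $p$-jet ample, because its restriction to $\Gamma\times\{0\}$ is not.
\end{example}

\begin{remark}
On $\Gamma$ we have $\beta=1$. Taking for $\F$ a bundle of slope $t$, or of slope slightly larger than $t$, one sees in the same way that neither inequality in Theorem \ref{main} can be weakened. All these examples have an elliptic factor. We do not claim that the bounds are optimal on each individual abelian variety.
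\end{remark}

On the boundary $\sum 1/r_i=p+1$, the failure at given points is confined to special twists.

\begin{proposition}\label{boundary}
Let $\F_1,\ldots ,\F_k$ be continuously globally generated, with $\sum 1/(1+d(\F_i))\geq n\geq 1$. Let $\mathcal E=\F_1\otimes\cdots\otimes\F_k$ and $\J=\I_{x_1}\cdots\I_{x_n}$. Then
$$H^0(\mathcal E\otimes P_\xi)\longrightarrow H^0(\mathcal E\otimes P_\xi\otimes\OO_X/\J)$$
is surjective for general $\xi\in\hat X$.
\end{proposition}
\begin{proof}
Take $G_i\rightarrow\F_i$ as in Lemma \ref{presentation}, and put $G=G_1\otimes\cdots\otimes G_k$ and $\N=\mathcal E/\J\mathcal E$. It is enough to show that $\hat G\rightarrow\hat\N$ is generically surjective. If it is not, its cokernel has a nonzero map to a line bundle of class $m\hat\theta$, for some $m>0$. This line bundle is $\widehat{B^\vee}$, with $B$ of slope $1/m$. By (\ref{duality}), the map $H^0(B\otimes G)\rightarrow H^0(B\otimes\N)$ is then not surjective. This contradicts Proposition \ref{induction}, since here $\ell(z)\geq 1/m$ for all $z\geq 0$.
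\end{proof}

\noindent
\textbf{Tensor and symmetric powers.} The next statement contains the Corollary in the Introduction.

\begin{corollary}\label{powers}
If $\F$ is continuously globally generated, then every quotient of $\F^{\otimes m}$ is $p$-jet ample for $m>(p+1)(1+d(\F))$. On the other hand, for all $r\geq 1$ and $p\geq 0$ there is an $M$-regular bundle $E$ of rank $r$ such that neither $E^{\otimes m}$ nor $S^mE$ is $p$-jet ample for $m=(p+1)r$.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{main}, since $p$-jet ampleness passes to quotients. For the second, take $E$ of rank $r$ and slope $1/r$ on $\Gamma$. Symmetric powers of homogeneous bundles are homogeneous, so both $E^{\otimes m}$ and $S^mE$ have slope $p+1$. Example \ref{sharp} applies.
\end{proof}

\begin{example}
Let $f:Z\rightarrow X$ be a morphism from a smooth complex projective variety, and let $L$ be a big and nef line bundle on $Z$. By Kawamata-Viehweg vanishing and its relative form, $\F=f_*(\omega_Z\otimes L)$ satisfies I.T. with index $0$. If $r$ is its fiber rank, then $S^m\F$ is globally generated for all $m\geq r+1$, with no twist by a polarization.
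\end{example}

\noindent
\textbf{Irregular varieties.} Let $a:Y\rightarrow X$ be any morphism from a projective scheme to an abelian variety, for instance an Albanese map. Continuous global generation and the defect are defined for sheaves on $Y$ as before, using the line bundles $a^*P_\xi$. The bound of Example \ref{defect_rank} still holds. The following extends \cite{pp1} Proposition 2.12 to arbitrary rank.

\begin{theorem}\label{irregular}
Let $\F_1,\ldots ,\F_k$ be continuously globally generated sheaves on $Y$. Put $\mathcal E=\F_1\otimes\cdots\otimes\F_k$ and $w=\sum 1/(1+d(\F_i))$.
\newline
\noindent
(i) If $w>1$, then $\mathcal E$ is globally generated.
\newline
\noindent
(ii) Let $Z\subset Y$ be the subscheme defined by $\I_{y_1}\cdots\I_{y_n}$, and assume that $a_{|Z}$ is a closed immersion. If $w>n$, then $H^0(\mathcal E)\rightarrow H^0(\mathcal E\otimes\OO_Z)$ is surjective.
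\end{theorem}
\begin{proof}
Part (i) is the case $n=1$ of (ii), where the assumption on $a_{|Z}$ is automatic.

For (ii), apply the first part of Lemma \ref{presentation} to $a_*\F_i$. We get bundles $G_i$ of positive slope and, by adjunction, maps $a^*G_i\rightarrow\F_i$. For general $\xi$, every section of $\F_i\otimes a^*P_\xi$ comes from $H^0(X,G_i\otimes P_\xi)$. Hence $a^*G_i\rightarrow\F_i$ is surjective.

Since $a_{|Z}$ is a closed immersion, the induced maps $G_i\rightarrow\N_i:=a_*(\F_i\otimes\OO_Z)$ are presentations of defect at most $d(\F_i)$, and
$$\N_1\otimes\cdots\otimes\N_k\cong a_*(\mathcal E\otimes\OO_Z).$$
This sheaf is killed by $\I_{a(y_1)}\cdots\I_{a(y_n)}$. Apply Proposition \ref{induction} with $B=\OO_X$, $r_i=1+d(\F_i)$ and $u$ small. It shows that $H^0(X,G_1\otimes\cdots\otimes G_k)$ maps onto $H^0(\mathcal E\otimes\OO_Z)$. This map factors through $H^0(Y,\mathcal E)$.
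\end{proof}

\end{document}
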